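\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[Sunny retractions without smoothness]{Sunny retractions without smoothness and generalized Karcher equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47H09, 47H06, 46B20; Secondary 47A64, 53C23}
\keywords{sunny nonexpansive retraction, reflexive Banach space, accretive operator, Karcher equation, barycenter}


\begin{abstract}
In this article we study whether a nonexpansive retract of a convex set is always the range of a sunny nonexpansive retraction. Bruck proved this for uniformly smooth spaces in 1973, and the published extensions of his theorem also depend on differentiability of the norm. We prove it for every weakly closed retract in every reflexive Banach space, with no assumption on the norm. This settles the question in all finite dimensional spaces and all strictly convex reflexive spaces, uniformly convex spaces among them. We also show that in general the answer is negative, even for a bounded convex retract of a space of convergent sequences. The retraction is obtained as a limit of fixed points of strict contractions, following the construction of solutions of generalized Karcher equations for positive operators. As applications we characterize the weakly closed sets that are closures of domains of $m$-accretive operators in reflexive spaces, and we construct means of Karcher type on proper Busemann spaces.
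\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real normed space, $C\subseteq E$ a convex set and $F\subseteq C$ nonempty. For $x,z\in E$ and $t\geq 0$ we write $[x,z]_t=x+t(z-x)$. A nonexpansive retraction of $C$ onto $F$ is a $1$-Lipschitz map $R:C\to F$ that fixes the points of $F$. If there is one, $F$ is called a nonexpansive retract of $C$. A retraction $Q$ is \emph{sunny} if
\begin{equation}\label{eq:sunny}
Q([Qz,z]_t)=Qz
\end{equation}
for all $z\in C$ and $t\geq 0$ with $[Qz,z]_t\in C$. The model is the nearest point projection onto a closed convex subset of a Hilbert space. In Banach spaces sunny nonexpansive retractions take over its role, for instance as limits of fixed point iterations and of resolvents of accretive operators, see \cite{goebelreich,kohlenbach,kopeckareich}. Our subject is the following question.
\begin{quote}
\emph{Is every nonexpansive retract the range of a sunny nonexpansive retraction?}
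\end{quote}

The question goes back to Bruck \cite{bruck1} and Reich \cite{reich1}. Bruck showed that in a smooth space there is at most one sunny nonexpansive retraction onto a given set, and that the answer is positive in uniformly smooth spaces. Reich \cite{reich2}, extending a Hilbert space theorem of Browder \cite{browder}, obtained the retraction in uniformly smooth spaces as the limit, as $t\to0+$, of the solutions of
\begin{equation}\label{eq:browder}
x=R([x,z]_t).
\end{equation}
This method also covers reflexive spaces with a uniformly G\^ateaux differentiable norm or a weakly continuous duality map, see \cite{kopeckareich} and the references there. All of these spaces are smooth, and the proofs identify the limit by a variational inequality that has at most one solution. Without smoothness uniqueness is lost: every map $(u,v)\mapsto(\lambda u+(1-\lambda)v)(1,1)$ with $\lambda\in[0,1]$ is a sunny nonexpansive retraction of $\ell_\infty^2$ onto its diagonal. Here we know of existence results only for special spaces, notably normed planes \cite{karlovitz,kopeckareich}. To our knowledge the question has been open for general finite dimensional spaces and for general uniformly convex spaces.

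The main result, Theorem~\ref{thm:main}, removes smoothness. It says that \emph{every weakly closed nonexpansive retract in a reflexive Banach space is the range of a sunny nonexpansive retraction}, and that the same holds for boundedly compact retracts in any normed space. Weak closedness is automatic if $C$ is closed and $E$ is finite dimensional or strictly convex. Theorem~\ref{thm:counter} shows that reflexivity cannot be dropped, so the unrestricted question has a negative answer. We do not settle the case of retracts in reflexive spaces that are not weakly closed.

Our starting point is P\'alfia's construction of means of several positive operators \cite{palfia}, which extends the power means of Lim and P\'alfia \cite{limpalfia}. Given a semigroup $M_t$ of two-variable means, he solves
\begin{equation}\label{eq:induced}
X=\sum_{i=1}^kw_iM_t(X,A_i)
\end{equation}
by the contraction principle and lets $t\to0+$. The limit solves a generalized Karcher equation
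\begin{equation}\label{eq:karcher}
\sum_{i=1}^kw_i\log_X(A_i)=0,
\end{equation}
where $\log_X M_t(X,A)=t\log_X A$. In particular the mean does not move when further mass is placed at it. If a mean is read as a retraction of the convex set of probability measures onto the point masses, this property is \eqref{eq:sunny}. We follow the same plan. We take fixed points of strict contractions built from small steps, pass to the limit, and extract \eqref{eq:sunny} from a scaling law between the size of a step and the distance to its target. However, we have neither smoothness nor the operator order that makes the solutions of \eqref{eq:induced} monotone in $t$. Two other devices are used instead.

The first provides the scaling law. After describing the admissible steps in Section 2, we compose in Section 3 steps of many different sizes. The sizes run through a F\o lner set of the multiplicative group of positive rationals, and each size is used for the same total time. In Section 4 we show that such a composition is almost unaffected by a change of scale, so that its weak limit is again a family of admissible steps.

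The second device, in Section 5, turns weak convergence into norm convergence. We pass to a minimal compact set of step families that is invariant under the limit operation. There, a step whose velocity is almost extremal is approximated in norm, not just weakly, by the compositions that define it. This is impossible unless their fixed points converge. The use of weakly compact sets of nonexpansive maps and of minimality is due to Bruck \cite{bruck2}, and the limiting distance to a sequence of approximate solutions is a standard tool in this area \cite{goebelreich}. The differentiability argument is that of \v{S}mulian's lemma \cite{phelps}.

Section 6 contains the consequences for fixed point sets and accretive operators, and the counterexample. In Section 7 we return to \eqref{eq:karcher} and construct its analogue on proper Busemann spaces, where no logarithm is given.

\section{Retractions and step families}

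In Sections 2--5 we fix a nonexpansive retraction $R:C\to F$, and we assume that the intersection of $F$ with every closed ball is weakly compact. In particular $F$ is complete. The assumption holds if $E$ is reflexive and $F$ is weakly closed. It also holds if $F$ is boundedly compact, that is, if these intersections are compact in norm.

\begin{lemma}\label{lem:segment}
A nonexpansive retraction $Q:C\to F$ that satisfies \eqref{eq:sunny} for all $z\in C$ and $0<t\leq1$ is sunny.
\end{lemma}
\begin{proof}
Let $x=Qz$, $t>1$, $w=[x,z]_t\in C$ and $x'=Qw$. Then $x=Q([x,w]_{1/t})$ and $x'=Q([x',w]_{1/t})$. Hence $\|x-x'\|\leq(1-1/t)\|x-x'\|$, so $x'=x$.
\end{proof}

In the next definition $W_h^zx$ is the result of pulling $x$ towards $z$ for time $h$ without leaving $F$.

\begin{definition}[Step family]
A step family $W$ consists of maps $W_h^z:F\to F$, for $0<h\leq1$ and $z\in C$, such that for all $x,x'\in F$, $z,z'\in C$ and $h,t\in(0,1]$
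\begin{itemize}
\item[(W1)] $\|W_h^zx-W_h^{z'}x'\|\leq e^{-h}\|x-x'\|+(1-e^{-h})\|z-z'\|$,
\item[(W2)] $W_h^xx=x$,
\item[(W3)] $\|W_h^{[x,z]_t}x-W_{th}^zx\|\leq h^2\|z-x\|$.
\end{itemize}
We denote by $\mathfrak{W}$ the set of step families, with the topology of weak convergence at each triple $(h,z,x)$.
\end{definition}

\begin{example}\label{ex:initial}
The formula $W_h^zx=R([x,z]_{1-e^{-h}})$ defines a step family, which we call the step family of $R$. Properties (W1) and (W2) are clear. Property (W3) follows from $[x,[x,z]_t]_u=[x,z]_{tu}$ and
\[
0\leq(1-e^{-th})-t(1-e^{-h})\leq h^2/2.
\]
\end{example}

\begin{lemma}\label{lem:compact}
The space $\mathfrak{W}$ is compact.
\end{lemma}
\begin{proof}
By (W1) and (W2), $W_h^zx$ lies in the weakly compact set $\{y\in F:\|y-x\|\leq\|z-x\|\}$. The three conditions define a closed subset of the product of these sets, because the norm is weakly lower semicontinuous.
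\end{proof}

\begin{definition}[Stationary point]
A point $x\in F$ is stationary for $(W,z)$ if $W_h^zx=x$ for all $h\in(0,1]$.
\end{definition}

By (W1) each map $W_h^z$ has exactly one fixed point, so there is at most one stationary point. The difficulty is that the fixed point may depend on $h$.

\begin{proposition}\label{prop:stationary}
Let $W\in\mathfrak{W}$, and suppose that $(W,z)$ has a stationary point $Qz$ for every $z\in C$. Then $Q$ is a sunny nonexpansive retraction of $C$ onto $F$.
\end{proposition}
\begin{proof}
By (W1) we have $\|Qz-Qz'\|\leq\|z-z'\|$, and by (W2) the map $Q$ fixes $F$. Let $x=Qz$, $0<t\leq1$, $z'=[x,z]_t$ and $x'=Qz'$. By (W1) and (W3),
\[
\|x'-x\|=\|W_h^{z'}x'-W_{th}^zx\|\leq e^{-h}\|x'-x\|+h^2\|z-x\|.
\]
Thus $(1-e^{-h})\|x'-x\|\leq h^2\|z-x\|$, and letting $h\to0$ gives $x'=x$. Now apply Lemma~\ref{lem:segment}.
\end{proof}

\section{Words of steps and induced retractions}

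A \emph{word} is a finite sequence $\bs=(s_1,\dots,s_N)$ in $(0,1]$. Put $|\bs|=\sum_is_i$ and
\[
W_\bs^z=W_{s_N}^z\circ\dots\circ W_{s_1}^z.
\]
The empty word gives the identity. By induction on $N$,
\begin{equation}\label{eq:word}
\|W_\bs^zx-W_\bs^{z'}x'\|\leq e^{-|\bs|}\|x-x'\|+(1-e^{-|\bs|})\|z-z'\|,\qquad W_\bs^xx=x.
\end{equation}
Taking $z'=x'=x$ we get
\begin{equation}\label{eq:speed}
\|W_\bs^zx-x\|\leq\min\{|\bs|,1\}\|z-x\|,\qquad\|z-W_\bs^zx\|\leq2\|z-x\|.
\end{equation}
In particular a further step $W_s^z$ moves the point $W_\bs^zx$ by at most $2s\|z-x\|$.

\begin{definition}[Schedule]
Let $H\subset(0,1]$ be finite and $T\geq0$. List the pairs $(ks,s)$ with $s\in H$, $k\in\{1,2,\dots\}$ and $ks\leq T$ in lexicographic order. The schedule $\bs(H,T)$ is the word formed by their second coordinates.
\end{definition}

So the letter $s$ is played at the times $s,2s,3s,\dots$ up to $T$. The following properties are immediate from the definition.
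\begin{itemize}
\item[(S1)] For $s\in H$, the letters of $\bs(H,T)$ equal to $s$ have sum in $(T-s,T]$.
\item[(S2)] If $H'\subseteq H$, then $\bs(H',T)$ arises from $\bs(H,T)$ by deleting the letters outside $H'$.
\item[(S3)] For $0<t\leq1$, the word $\bs(tH,tT)$ arises from $\bs(H,T)$ by multiplying every letter by $t$.
\item[(S4)] If $T\leq T'$, then $\bs(H,T)$ is an initial segment of $\bs(H,T')$. If $T_0/s$ is an integer for all $s\in H$, then $\bs(H,T_0+T)$ is $\bs(H,T_0)$ followed by $\bs(H,T)$.
\end{itemize}

Let $p_1,p_2,\dots$ be the primes and put
\[
K_n=\{p_1^{-a_1}\cdots p_n^{-a_n}:a_1,\dots,a_n\in\{0,\dots,n-1\}\}.
\]
This set has $n^n$ elements. If $t=\prod_ip_i^{b_i}$ is a positive rational, then $|K_n\triangle tK_n|\leq2n^{n-1}\sum_i|b_i|$ for large $n$. Therefore
\begin{equation}\label{eq:folner}
\lim_{n\to\infty}\frac{|K_n\triangle tK_n|}{|K_n|}=0\qquad\text{for every rational }t>0.
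\end{equation}
For $h\geq0$ and $W\in\mathfrak{W}$ define
\[
H_n=n^{-n-1}K_n,\qquad\bs_n(h)=\bs(H_n,h/n^n),\qquad\Phi_{n,h}^z=W^z_{\bs_n(h)}.
\]
The elements of $H_n$ have sum at most $1/n$, so (S1) gives
\begin{equation}\label{eq:length}
h-1/n\leq|\bs_n(h)|\leq h.
\end{equation}
The number $T_0=n^{-n-1}$ is an integer multiple of every element of $H_n$. Hence $|\bs_n(1/n)|=1/n$, and (S4) gives
\begin{equation}\label{eq:period}
\Phi^z_{n,h+1/n}=\Phi^z_{n,h}\circ\Phi^z_{n,1/n}.
\end{equation}
By \eqref{eq:word} the map $\Phi^z_{n,1/n}$ is a strict contraction of the complete space $F$.

\begin{definition}[Induced retraction]
The $n$-th retraction induced by $W$ assigns to $z\in C$ the unique solution $Q_nz\in F$ of the equation $x=\Phi^z_{n,1/n}x$.
\end{definition}

\begin{lemma}\label{lem:induced}
The map $Q_n$ is a nonexpansive retraction of $C$ onto $F$, and for all $h\geq0$
\[
\|\Phi_{n,h}^zQ_nz-Q_nz\|\leq\tfrac1n\|z-Q_nz\|.
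\]
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:word}. For the second we may assume $h<1/n$ by \eqref{eq:period}, and then \eqref{eq:speed} applies.
\end{proof}

\section{Scale invariance of the limit}

Fix a free ultrafilter $\omega$ on the positive integers. For $W\in\mathfrak{W}$ define $W^+$ by
\[
(W^+)_h^zx=\text{weak-}\lim_\omega\Phi_{n,h}^zx\qquad(0<h\leq1).
\]
The limit exists and lies in $F$, by \eqref{eq:speed} and our assumption on $F$.

\begin{proposition}\label{prop:plus}
If $W$ is a step family, then so is $W^+$.
\end{proposition}
\begin{proof}
Properties (W1) and (W2) follow from \eqref{eq:word}, \eqref{eq:length} and the weak lower semicontinuity of the norm.

To prove (W3), fix $x,z,h$ and put $D=\|z-x\|$. By (S4), \eqref{eq:speed} and \eqref{eq:length},
\[
\|\Phi^z_{n,k}x-\Phi^z_{n,k'}x\|\leq2(|k-k'|+1/n)D,
\]
so $(W^+)_k^zx$ is Lipschitz in $k$. It is Lipschitz in $z$ by (W1). We may therefore assume that $t$ is rational. Put $z'=[x,z]_t$ and $\bs=\bs_n(h)=(s_1,\dots,s_N)$, and write $t\bs=(ts_1,\dots,ts_N)$. We compare both $\Phi^{z'}_{n,h}x$ and $\Phi^z_{n,th}x$ with $W^z_{t\bs}x$.

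Let $u_0=u_0'=x$, and let
\[
u_i=W^z_{ts_i}u_{i-1},\qquad u_i'=W^{z'}_{s_i}u'_{i-1},\qquad z_i=[u_i,z]_t.
\]
By \eqref{eq:speed} we have $\|z_i-z'\|\leq\|u_i-x\|\leq hD$ and $\|z-u_i\|\leq2D$. Hence (W1) and (W3) give
\begin{align*}
\|u_i'-u_i\|&\leq\|W^{z'}_{s_i}u'_{i-1}-W^{z_{i-1}}_{s_i}u_{i-1}\|+\|W^{z_{i-1}}_{s_i}u_{i-1}-W^z_{ts_i}u_{i-1}\|\\
&\leq\|u'_{i-1}-u_{i-1}\|+s_ihD+2s_i^2D.
\end{align*}
Since $\sum_is_i\leq h\leq1$ and $s_i\leq1/n$, summation yields
\begin{equation}\label{eq:first}
\|\Phi^{z'}_{n,h}x-W^z_{t\bs}x\|\leq h^2D+2D/n.
\end{equation}

Now put $T=th/n^n$. Then $t\bs=\bs(tH_n,T)$ by (S3), while $\bs_n(th)=\bs(H_n,T)$. By (S2) both words arise from $\bs(H_n\cup tH_n,T)$ by deleting letters. Read this longer word from left to right, and follow the two orbits of $x$ simultaneously. A letter in $H_n\cap tH_n$ applies the same nonexpansive map to both points. A letter $s\in H_n\triangle tH_n$ moves just one of them, by at most $2sD$. By (S1) the letters of the second kind have sum at most $|H_n\triangle tH_n|\,T$. Therefore
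\begin{equation}\label{eq:second}
\|W^z_{t\bs}x-\Phi^z_{n,th}x\|\leq2D\,\frac{|K_n\triangle tK_n|}{|K_n|}.
\end{equation}
From \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:folner} we get
\[
\limsup_{n\to\infty}\|\Phi^{z'}_{n,h}x-\Phi^z_{n,th}x\|\leq h^2D.
\]
Passing to the weak limits gives (W3) for $W^+$.
\end{proof}

\section{Existence of sunny retractions}

Call a set $\mathfrak{V}\subseteq\mathfrak{W}$ \emph{invariant} if it is closed and $V\in\mathfrak{V}$ implies $V^+\in\mathfrak{V}$. Call it \emph{minimal} if it is nonempty and invariant and has no proper subset with these two properties. Intersections of invariant sets are invariant. So by Lemma~\ref{lem:compact} and Zorn's lemma, every nonempty invariant set contains a minimal one. No continuity of the map $V\mapsto V^+$ is needed here or below.

We use one result on the geometry of reflexive spaces: a continuous convex function on a reflexive Banach space is Fr\'echet differentiable at every point of a dense set, see \cite{phelps}.

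\begin{proposition}\label{prop:minimal}
Suppose that $E$ is reflexive or that $F$ is boundedly compact. Let $\mathfrak{V}$ be minimal and $W\in\mathfrak{V}$. Then $(W,z)$ has a stationary point for every $z\in C$.
\end{proposition}
\begin{proof}
Fix $z\in C$ and $p\in F$. Put $M=2\|z-p\|$ and
\[
F_0=\{y\in F:\|y-p\|\leq\|z-p\|\}.
\]
This set is weakly compact. By (W1) and (W2), every $V\in\mathfrak{W}$ satisfies
\begin{equation}\label{eq:F0}
V_h^z(F_0)\subseteq F_0,\qquad\|V_h^zy-y\|\leq hM\quad(y\in F_0).
\end{equation}
Let $\Phi_{n,h}=\Phi^z_{n,h}$ and $x_n=Q_nz$ be formed from $W$. By Lemma~\ref{lem:induced} we have $x_n\in F_0$ and
\begin{equation}\label{eq:almost}
\|\Phi_{n,h}x_n-x_n\|\leq M/n.
\end{equation}
The function
\[
\varphi(y)=\lim_\omega\|y-x_n\|\qquad(y\in E)
\]
is convex and $1$-Lipschitz, hence weakly lower semicontinuous. Let $m$ be its minimum on $F_0$, attained at a point $x$.

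It suffices to show that $m=0$. Indeed, then $x_n\to x$ in norm along $\omega$. By \eqref{eq:almost},
\[
\|\Phi_{n,h}x-x\|\leq2\|x-x_n\|+M/n,
\]
so $x$ is stationary for $(W^+,z)$. The set of all $V\in\mathfrak{V}$ such that $x$ is stationary for $(V,z)$ is invariant and contains $W^+$. By minimality it also contains $W$.

If $F$ is boundedly compact, then $(x_n)$ converges along $\omega$, and $m=0$. So let $E$ be reflexive, and suppose that $m>0$. Then also $M>0$. Define
\[
S=\left\{\left(\frac{y'-y}h,\frac{\varphi(y')-\varphi(y)}h\right):y\in F_0,\ 0<h\leq1,\ y'=(W^+)_h^zy\right\}\subseteq E\times\mathbb{R}
\]
and
\[
\sigma(f)=\sup_{(v,b)\in S}\big(f(v)+b\big)\qquad(f\in E^*).
\]
By \eqref{eq:F0} we have $\|v\|\leq M$ and $|b|\leq M$ on $S$. So $\sigma$ is a finite convex $M$-Lipschitz function. Taking $y=x$ shows that
\begin{equation}\label{eq:sigma0}
\sigma(0)\geq0.
\end{equation}

\begin{claim}
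For every $f\in E^*$, every $y\in F_0$ and every word $\bs$,
\[
(f+\varphi)(W^z_\bs y)\leq(f+\varphi)(y)+|\bs|\,\sigma(f).
\]
\end{claim}

Let $\mathfrak{V}_f$ be the set of all $V\in\mathfrak{V}$ such that
\[
(f+\varphi)(V_h^zy)\leq(f+\varphi)(y)+h\,\sigma(f)\qquad\text{for all }y\in F_0,\ 0<h\leq1.
\]
Here $\varphi$ and $\sigma$ remain the functions formed from $W$. The set $\mathfrak{V}_f$ is closed, since $f+\varphi$ is weakly lower semicontinuous. It contains $W^+$ by the definition of $\sigma$. If $V\in\mathfrak{V}_f$, then adding the inequalities along an orbit gives
\[
(f+\varphi)(V^z_\bs y)\leq(f+\varphi)(y)+|\bs|\,\sigma(f)
\]
for every word $\bs$. Take $\bs=\bs_n(h)$ and use \eqref{eq:length} and lower semicontinuity. This shows that $V^+\in\mathfrak{V}_f$. By minimality $\mathfrak{V}_f=\mathfrak{V}$, so $W\in\mathfrak{V}_f$, and the claim follows.

Choose $f\in E^*$ with $\|f\|\leq m/(16M)$ at which $\sigma$ is Fr\'echet differentiable, with derivative $v^*\in E^{**}=E$. There is $r\in(0,1]$ such that
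\[
\sigma(f+g)\leq\sigma(f)+g(v^*)+\alpha\qquad\text{for }\|g\|\leq r,\qquad\text{where }\alpha=\frac{mr}{16}.
\]
Suppose that a pair $(v,b)\in E\times\mathbb{R}$ satisfies
\begin{equation}\label{eq:slice}
g(v)+b\leq\sigma(g)\ \text{ for all }g\in E^*,\qquad f(v)+b>\sigma(f)-\alpha.
\end{equation}
Then for $\|g\|\leq r$
\[
g(v)=\big((f+g)(v)+b\big)-\big(f(v)+b\big)\leq\sigma(f+g)-\sigma(f)+\alpha\leq g(v^*)+2\alpha.
\]
Thus \eqref{eq:slice} implies $\|v-v^*\|\leq2\alpha/r=m/8$.

By the definition of $\sigma$ there is a pair $(v,b)\in S$ satisfying \eqref{eq:slice}. Let it come from $y$, $h$ and $y'=(W^+)_h^zy$. Put $y_n=\Phi_{n,h}y$ and $h_n=|\bs_n(h)|$. Then $h_n\to h$, and $y_n\to y'$ weakly along $\omega$. For large $n$ put
\[
(v_n,b_n)=\left(\frac{y_n-y}{h_n},\frac{\varphi(y_n)-\varphi(y)}{h_n}\right).
\]
These pairs satisfy the first condition in \eqref{eq:slice} by the Claim. Lower semicontinuity gives $\lim_\omega(f(v_n)+b_n)\geq f(v)+b$, so they satisfy the second condition for $\omega$-almost all $n$. For these $n$ we get $\|v_n-v\|\leq m/4$, and therefore
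\[
\lim_\omega\|y_n-y'\|\leq hm/4.
\]
On the other hand, \eqref{eq:word} and \eqref{eq:almost} give $\|y_n-x_n\|\leq e^{-h_n}\|y-x_n\|+M/n$. Consequently
\[
\varphi(y')=\lim_\omega\|y'-x_n\|\leq hm/4+e^{-h}\varphi(y).
\]
Since $\varphi(y)\geq m$ and $1-e^{-h}\geq h/2$, it follows that $b\leq m/4-m/2=-m/4$. But \eqref{eq:slice} and \eqref{eq:sigma0} give
\[
b>\sigma(f)-f(v)-\alpha\geq\sigma(0)-2M\|f\|-\alpha\geq-\frac m8-\frac m{16}>-\frac m4.
\]
This contradiction proves that $m=0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $C$ be a convex subset of a real normed space $E$, and let $R$ be a nonexpansive retraction of $C$ onto $F$. Suppose that $E$ is reflexive and $F$ is weakly closed, or that $F$ is boundedly compact. Then there is a sunny nonexpansive retraction $Q$ of $C$ onto $F$. It can be chosen so that
\begin{itemize}
\item[(1)] $Qz=Rz$ whenever $R$ is constant on the segment from $Rz$ to $z$;
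\item[(2)] $Q$ commutes with every continuous affine map $g:C\to C$ that commutes with $R$;
\item[(3)] $Q(B)\subseteq B$ for every relatively closed convex $B\subseteq C$ with $R(B)\subseteq B$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathfrak{W}_R$ be the smallest invariant set containing the step family of $R$. Choose a minimal $\mathfrak{V}\subseteq\mathfrak{W}_R$ and $W\in\mathfrak{V}$. By Propositions~\ref{prop:minimal} and~\ref{prop:stationary}, the stationary points of $W$ define a sunny nonexpansive retraction $Q$.

For $z$, $g$ and $B$ as in (1), (2) and (3), consider the following conditions on $V\in\mathfrak{W}$:
\begin{itemize}
\item $Rz$ is stationary for $(V,z)$;
\item $gV_h^wx=V_h^{gw}gx$ for all $h$, all $w\in C$ and all $x\in F$;
\item $V_h^w(B\cap F)\subseteq B$ for all $h$ and all $w\in B$.
\end{itemize}
The step family of $R$ satisfies each of them, and each passes to compositions of steps. Relatively closed convex subsets of $C$ are relatively weakly closed. Applied to the sublevel sets of $f\circ g$ for $f\in E^*$, this also shows that $g$ is weakly continuous. So each condition defines an invariant set, and therefore holds for $W$. The first two conditions give (1) and (2), by the uniqueness of stationary points. For (3), let $w\in B$. The strict contraction $W_1^w$ preserves the nonempty closed subset $B\cap F$ of $F$, so its fixed point $Qw$ lies there.
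\end{proof}

\begin{corollary}\label{cor:spaces}
Let $E$ be finite dimensional, or reflexive and strictly convex. Then every nonexpansive retract of a closed convex set $C\subseteq E$ is the range of a sunny nonexpansive retraction of $C$.
\end{corollary}
\begin{proof}
The retract is closed. In a strictly convex space it is also convex, being the fixed point set of a nonexpansive map on a convex set. In both cases it is weakly closed.
\end{proof}

\section{Further consequences and a counterexample}

\begin{corollary}\label{cor:fix}
Let $E$ and $C$ be as in Corollary~\ref{cor:spaces}, and let $T:C\to C$ be a nonexpansive map with a fixed point. Then $\Fix(T)$ is the range of a sunny nonexpansive retraction of $C$.
\end{corollary}
\begin{proof}
By a theorem of Bruck \cite{bruck2}, the nonempty set $\Fix(T)$ is a nonexpansive retract of $C$ provided that $E$ is reflexive and $T$ has a fixed point in every nonempty bounded closed convex $T$-invariant set $B\subseteq C$. In finite dimensions this condition holds by Brouwer's theorem. In the strictly convex case the unique point of $B$ nearest to a given fixed point of $T$ is fixed. Now apply Corollary~\ref{cor:spaces}.
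\end{proof}

\begin{remark}
A recent preprint \cite{openai} states that every nonexpansive self-map of a nonempty bounded closed convex subset of a reflexive space has a fixed point. Granting this, the same proof applies in every reflexive space whenever $\Fix(T)$ is nonempty and weakly closed. We make no other use of \cite{openai}.
\end{remark}

A set $A\subseteq E\times E$ is accretive if $\|x-x'\|\leq\|x-x'+\lambda(a-a')\|$ for all $(x,a),(x',a')\in A$ and $\lambda>0$. It is $m$-accretive if in addition the resolvents $J_\lambda=(I+\lambda A)^{-1}$ are defined on all of $E$. Relations between accretive operators and retracts were studied under differentiability assumptions in \cite{reich3}.

\begin{corollary}\label{cor:accretive}
For a nonempty weakly closed subset $F$ of a reflexive space $E$ the following are equivalent:
\begin{itemize}
\item[(1)] $F$ is a nonexpansive retract of $E$;
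\item[(2)] $F$ is the domain of an $m$-accretive operator whose values are cones;
\item[(3)] $F$ is the closure of the domain of an $m$-accretive operator.
\end{itemize}
\end{corollary}
\begin{proof}
Assume (1), let $Q$ be given by Theorem~\ref{thm:main}, and put
\[
A=\{(Qz,z-Qz):z\in E\}.
\]
If $(x,a)\in A$ and $\lambda\geq0$, then $Q(x+\lambda a)=x$, so $(x,\lambda a)\in A$. As $Q$ is nonexpansive, $A$ is accretive, and $J_\lambda=Q$ for all $\lambda>0$. This gives (2), which clearly implies (3).

Assume (3). The resolvents are nonexpansive maps into $F$, and $\|J_\lambda x-x\|\leq\lambda\|a\|$ for $(x,a)\in A$. Hence $Rz=\text{weak-}\lim_\omega J_{1/n}z$ exists for every $z$ and defines a nonexpansive retraction onto $F$.
\end{proof}

Next we show that Theorem~\ref{thm:main} fails without reflexivity, even for convex retracts.

\begin{theorem}\label{thm:counter}
Let $E$ be the Banach space of convergent sequences in $\ell_\infty^2$ with the supremum norm. There is a bounded closed convex set $F\subseteq E$ that is a nonexpansive retract of $E$, but is not the range of any sunny nonexpansive retraction of $E$.
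\end{theorem}
\begin{proof}
Put $e_k=(1,1-1/k)$ for even $k$, $e_k=(1-1/k,1)$ for odd $k$, and $e_\infty=(1,1)$. These are unit vectors. Let
\[
F=\{(s_ke_k)_{k\geq1}:(s_k)\text{ is a convergent sequence in }[-1,1]\}.
\]
This set is bounded, closed and convex. For $u\in\ell^2_\infty$ and $1\leq k\leq\infty$ define
\[
g_k(u)=\min\Big\{1,\ \min_{|s|\leq1}\big(s+\|u-se_k\|\big)\Big\}\in[-1,1].
\]
Each $g_k$ is $1$-Lipschitz, $g_k(se_k)=s$ for $|s|\leq1$, and $|g_k-g_\infty|\leq1/k$. So $(g_k(z_k))$ converges for every $z\in E$, and $Rz=(g_k(z_k)e_k)_k$ is a nonexpansive retraction of $E$ onto $F$.

Suppose that $Q$ is a sunny nonexpansive retraction onto $F$. Let $z$ be the constant sequence $z_k=(0,1)$, and write $x=Qz=(s_ke_k)_k$. For $y\in F$ and $t>0$ we have
\begin{equation}\label{eq:orth}
\|x-y\|=\|Q([x,z]_t)-Qy\|\leq\|x-y+t(z-x)\|.
\end{equation}
Fix $k$. Let $i$ be the coordinate in which $e_k$ equals $1$, and let $a_k$ be the $i$-th coordinate of $(0,1)$. Let $y\in F$ arise from $x$ by replacing its $k$-th term with $a_ke_k$. Then $\|x-y\|=|s_k-a_k|$. The $i$-th coordinate of the $k$-th term of $x-y+t(z-x)$ is $(1-t)(s_k-a_k)$. All its other coordinates have absolute value at most
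\[
(1-1/k)|s_k-a_k|+t\|z-x\|.
\]
If $s_k\neq a_k$, this contradicts \eqref{eq:orth} for small $t$. Hence $s_k=a_k$, which is $0$ for even $k$ and $1$ for odd $k$. This is impossible, since $(s_k)$ converges.
\end{proof}

\begin{remark}
We do not know whether weak closedness can be omitted from Theorem~\ref{thm:main}. It is needed to keep the weak limits defining $W^+$ inside $F$. One could bring them back to $F$ by applying $R$. This does not increase $\varphi$, but it may increase $f+\varphi$, and so the proof of the Claim breaks down.
\end{remark}

\section{Generalized Karcher equations in proper metric spaces}

Let $(X,d)$ be a proper metric space. Suppose that constant speed geodesics $\gamma_{xy}:[0,1]\to X$ from $x$ to $y$ are given such that
\begin{gather}
d(\gamma_{xy}(t),\gamma_{x'y'}(t))\leq(1-t)d(x,x')+t\,d(y,y'),\label{eq:conical}\\
\gamma_{yx}(t)=\gamma_{xy}(1-t),\qquad\gamma_{x\,\gamma_{xy}(t)}(s)=\gamma_{xy}(st).\label{eq:consistent}
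\end{gather}
Such a family is a reversible consistent conical bicombing in the sense of \cite{descombeslang}. The geodesics of a Busemann space are an example. Convexity of subsets of $X$ will refer to $\gamma$.

Let $\mathcal{M}$ be the set of nonzero finitely supported positive measures on $X$, and let $|\mu|$ denote the total mass. For $|\mu|=|\nu|$ let $d_W(\mu,\nu)$ be the least cost $\int d(x,y)\,d\pi(x,y)$ of a coupling $\pi$ of $\mu$ and $\nu$. By Kantorovich--Rubinstein duality, it is also the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz functions $f$.

\begin{definition}[Contractive mean]
A contractive mean is a map $\beta:\mathcal{M}\to X$ with $\beta(c\mu)=\beta(\mu)$ for $c>0$ such that
\begin{itemize}
\item[(i)] $|\mu|\,d(\beta(\mu),\beta(\nu))\leq d_W(\mu,\nu)$ whenever $|\mu|=|\nu|$,
\item[(ii)] $\beta(\mu)$ lies in the closed convex hull of the support of $\mu$,
\item[(iii)] $\beta$ commutes with every isometry of $X$ that preserves $\gamma$.
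\end{itemize}
\end{definition}

A contractive mean exists by the work of Es-Sahib and Heinich, Navas and Descombes \cite{essahib,navas,descombes}, see also \cite[Section 2]{basso}. We improve it so that it obeys the two rules for manipulating \eqref{eq:karcher}, namely $\log_xx=0$ and $\log_x\gamma_{xy}(t)=t\log_xy$.

\begin{theorem}\label{thm:karcher}
There is a contractive mean $\Lambda$ on $X$ such that, for all $\mu\in\mathcal{M}$, $x,y\in X$, $w>0$ and $0<t\leq1$,
\begin{itemize}
\item[(1)] $\Lambda((1-t)\delta_x+t\delta_y)=\gamma_{xy}(t)$;
\item[(2)] $\Lambda(\mu+w\delta_x)=x$ if and only if $\Lambda(\mu)=x$;
\item[(3)] $\Lambda(\mu+\frac wt\delta_{\gamma_{xy}(t)})=x$ if and only if $\Lambda(\mu+w\delta_y)=x$.
\end{itemize}
\end{theorem}
\begin{proof}
By duality, the probability measures in $\mathcal{M}$ with the metric $d_W$ form a convex subset $C$ of a normed space. The point masses form a boundedly compact subset $F\cong X$, and a contractive mean is a nonexpansive retraction of $C$ onto $F$. Apply Theorem~\ref{thm:main}. In its part (2) take the maps induced by isometries preserving $\gamma$, and in its part (3) take the sets of probability measures supported in a given closed convex subset of $X$. We obtain a contractive mean $\beta$ with
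\begin{equation}\label{eq:lazy}
\beta(\nu+a\delta_{\beta(\nu)})=\beta(\nu)\qquad(\nu\in\mathcal{M},\ a\geq0).
\end{equation}

Let $K_n$ be as in Section 3, and put $c_n=\sum_{h\in K_n}h^{-1}$. For $\nu=\sum_iw_i\delta_{y_i}$ and $x\in X$ define
\[
\nu_n^x=\sum_iw_i\sum_{h\in K_n}h^{-1}\delta_{\gamma_{xy_i}(h)}.
\]
This measure has mass $c_n|\nu|$. If $|\nu|=|\nu'|$, then \eqref{eq:conical} and an optimal coupling of $\nu$ and $\nu'$ give
\begin{equation}\label{eq:meancontract}
d\big(\beta(\nu_n^x),\beta((\nu')_n^{x'})\big)\leq\Big(1-\frac{|K_n|}{c_n}\Big)d(x,x')+\frac{|K_n|}{c_n}\cdot\frac{d_W(\nu,\nu')}{|\nu|}.
\end{equation}
So the equation $x=\beta(\nu_n^x)$, our analogue of \eqref{eq:induced}, has a unique solution $\Lambda_n(\nu)$. The map $\Lambda_n$ satisfies (i) by \eqref{eq:meancontract}. It satisfies (ii) because $x\mapsto\beta(\nu_n^x)$ preserves the hull, and (iii) by uniqueness. Balls are convex by \eqref{eq:conical}, so the hull is compact. Thus $\Lambda=\lim_\omega\Lambda_n$ exists and is a contractive mean.

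(1) The image of $\gamma_{xy}$ is convex by \eqref{eq:consistent}, so it contains the mean. By (i) the mean is within $t\,d(x,y)$ of $x$ and within $(1-t)d(x,y)$ of $y$. Hence it is $\gamma_{xy}(t)$.

(2) Let $x_n=\Lambda_n(\mu)$. Then $(\mu+w\delta_{x_n})_n^{x_n}=\mu_n^{x_n}+wc_n\delta_{x_n}$, so $\Lambda_n(\mu+w\delta_{x_n})=x_n$ by \eqref{eq:lazy}. In the limit, $\Lambda(\mu)$ is a fixed point of $x\mapsto\Lambda(\mu+w\delta_x)$. By (i) this map is a strict contraction, so it has no other fixed point.

(3) The map $x\mapsto\Lambda(\mu+\frac wt\delta_{\gamma_{xy}(t)})$ is a strict contraction as well. So it suffices to show that it fixes $\Lambda(\nu)$, where $\nu=\mu+w\delta_y$. By continuity we may assume that $t$ is rational. Put
\[
x_n=\Lambda_n(\nu),\qquad\eta_n=\gamma_{x_ny},\qquad\nu'=\mu+\tfrac wt\delta_{\eta_n(t)},
\]
where $\nu'$ depends on $n$. By \eqref{eq:consistent},
\[
\nu_n^{x_n}=\mu_n^{x_n}+w\sum_{h\in K_n}h^{-1}\delta_{\eta_n(h)},\qquad(\nu')_n^{x_n}=\mu_n^{x_n}+w\sum_{h\in tK_n}h^{-1}\delta_{\eta_n(h)}.
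\]
With $a=c_n(|\nu'|-|\nu|)\geq0$, the measures $\nu_n^{x_n}+a\delta_{x_n}$ and $(\nu')_n^{x_n}$ have the same mass. The first has $\beta$-mean $x_n$, by \eqref{eq:lazy}. Test their difference against $1$-Lipschitz functions vanishing at $x_n$, and use $d(x_n,\eta_n(h))=h\,d(x_n,y)$. This bounds their distance by $w|K_n\triangle tK_n|\,d(x_n,y)$. As $w\leq|\nu'|$, we get
\[
d\big(\beta((\nu')_n^{x_n}),x_n\big)\leq\frac{|K_n\triangle tK_n|}{c_n}\,d(x_n,y).
\]
The contraction constant in \eqref{eq:meancontract} now gives
\[
d(\Lambda_n(\nu'),x_n)\leq\frac{|K_n\triangle tK_n|}{|K_n|}\,d(x_n,y).
\]
The right hand side tends to $0$ by \eqref{eq:folner}. Since all the maps $\Lambda_n$ satisfy (i), taking the limit along $\omega$ completes the proof.
\end{proof}

\end{document}
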